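\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\f}{\frac}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\begin{document}
\title{Exact global isomorphism between a fluid and the Ising model,
and its low-temperature limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The projective map between the lattice gas (Ising model) and a simple fluid
is extended from the binodal to a complete equation of state. This equation
has the ideal gas limit, the exact image of the Ising binodal, a rectilinear
diameter, and a straight Zeno line ($Z=1$) which is the image of the filled
lattice. Above any positive temperature it is realized, in the van der Waals
limit, by a fluid with a temperature-independent Hamiltonian. An inequality
between the energy, the binodal and the Zeno line shows that no fluid has
these properties down to $T=0$, and our equation asymptotically attains the
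least energy compatible with them. For potentials of the Lennard-Jones type,
scaling symmetry gives a gap between the Zeno line and the binodal which is
at least linear in temperature.
\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}
Two linear laws have accompanied the theory of fluids since the time of van
der Waals (vdW). According to the law of the rectilinear diameter, the sum
$n_l+n_g$ of the densities of the coexisting phases is linear in the
temperature $T$ \cite{guggenheim}. According to the law of Batschinski
\cite{batschinski}, the states with compressibility factor $Z=P/(nT)=1$ form
a straight line, now called the Zeno line. Apfelbaum, Vorob'ev and Martynov
\cite{avm} joined these laws by taking the Zeno line to be tangent to the
binodal extrapolated to $T=0$. The binodal is then inscribed in the triangle
bounded by the coordinate axes and the line
\begin{equation}\label{zeno}
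 n_Z(T)=n_b\left(1-T/T_Z\right).
\end{equation}

Kulinskii \cite{kul1,kul2} interpreted this triangle as the image of the
phase diagram of the lattice gas (LG),
\begin{equation}\label{ham}
 H=-J\sum_{\langle ij\rangle}q_iq_j-\mu_{LG}\sum_i q_i\,,\qquad q_i=0,1\,.
\end{equation}
Let $x=\langle q_i\rangle$ be the density of the LG and $t$ its temperature,
normalized by $t_c=1$. His global isomorphism is the projective map
\begin{equation}\label{map}
 n=n_b\,\f{x}{1+zt}=n_Z(T)\,x\,,\qquad T=T_Z\,\f{zt}{1+zt}\,,\qquad z>0\,.
\end{equation}
The hypothesis of Ref.~\cite{kul2} has two parts.
\begin{itemize}
\item[(I)] The binodal of the fluid is the image of the LG binodal
$x_g(t)$, $x_l(t)=1-x_g(t)$. In particular $n_l+n_g=n_Z$.
\item[(II)] The states with $Z=1$ are the images of the empty lattice $x=0$
and of the filled lattice $x=1$. We include here the usual signs: $Z<1$
inside the triangle and $Z>1$ beyond the line \eqref{zeno}.
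\end{itemize}

Part (I) describes the data for Lennard-Jones (LJ) fluids well, but no
equation of state with both properties was given. Bulavin and Kulinskii
\cite{bk} took the pressure of the fluid to be proportional to that of the
LG, which is infinite at $x=1$. They argued that the tangent to the binodal
is the Zeno line only for the vdW equation. Accordingly, later work drops
(II) and replaces the Zeno line by an auxiliary ``Zeno element''
\cite{katts,sk}. In the recent formulation of Shevchenko and Kulinskii
\cite{sk}, the divergence and the ideal gas limit are left to a background
term which is specified only on the coexistence curve, and the microscopic
argument is heuristic.

Below we determine when (I) and (II) can hold exactly. We give an explicit
equation of state with both properties, for every $z$ and every dimension
$d\ge2$. We show that it belongs to a stable fluid on any closed temperature
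interval inside $(0,T_Z)$. We then prove that the interval cannot reach $T=0$
for any fluid, and find the exact asymptotic cost in energy of approaching
this limit. Finally we obtain a stronger restriction for the LJ potentials.
We put $k_B=1$ and $\beta=1/T$.

\section{The equation of state of the isomorphic fluid}\label{sec_eos}
Take the LG on a periodic hypercubic lattice of $V$ sites, and introduce
\begin{equation}\label{pdef}
 p=\f1V\ln\sum_{\{q_i\}}e^{\nu\NN+\lambda\UU}\,,\qquad
 \NN=\sum_iq_i\,,\qquad \UU=\f1d\sum_{\langle ij\rangle}q_iq_j\,.
\end{equation}
Here $\nu=\mu_{LG}/t$, $\lambda=dJ/t=\lambda_c/t$, and $tp$ is the pressure
of the LG. We regard $p$ as a function of $x$ and $\lambda$. By the Lee--Yang
theorem \cite{ly}, in the limit $V\to\infty$ the density can jump only at
$\nu=-\lambda$. Hence $p(x)$ is constant on $[x_g,x_l]$ and strictly
increasing elsewhere. The equation of state which we propose is
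\begin{equation}\label{eos}
 P(n,T)=n_Z(T)\,T\left[1-e^{-p(x,\lambda)}\right],\qquad
 Z=\f{1-e^{-p}}{x}\,,
\end{equation}
where $x$ and $t$ are given by \eqref{map}.

This form is forced by two requirements. Suppose that $P/(n_ZT)=\Theta(p)$
with a temperature-independent function $\Theta$, and that the
noninteracting LG corresponds to the ideal gas. Since $p=-\ln(1-x)$ at
$\lambda=0$, we must have $\Theta(p)=1-e^{-p}$.

Property (I) is immediate. The function $\Theta$ is strictly increasing, so
the isotherm \eqref{eos} is flat exactly on $[n_Zx_g,n_Zx_l]$ and increases
elsewhere. Moreover,
$\partial P/\partial n=Te^{-p}\,\partial p/\partial x$. Thus the binodal, the
critical isotherm and the compressibility along the diameter have exactly the
Ising exponents.

To prove (II) we use the Fortuin--Kasteleyn--Ginibre (FKG) inequality
\cite{fkg}: for $J\ge0$, any two increasing functions of the $q_i$ have a
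nonnegative covariance. We work at finite $V$, where all functions are smooth,
and obtain bounds that do not depend on $V$. The FKG inequality gives
$\partial x/\partial\nu=\sum_j\mathrm{Cov}(q_0,q_j)\ge x(1-x)$. Since
$dp=x\,d\nu$ on an isotherm,
\begin{equation}\label{px}
 \partial p/\partial x\le1/(1-x)\,.
\end{equation}
Therefore $W=e^{-p}/(1-x)$ is nondecreasing in $x$, with $W(0)=1$.

Let $b=d^{-1}\sum_jq_j$, where the sum runs over the neighbors of the site
$0$. Then $0\le b\le2$ and $\langle b\rangle=2x$. Adding or removing the
particle at this site gives the identities
\begin{equation}\label{ident}
 x=e^{\nu}\langle(1-q_0)e^{\lambda b}\rangle\,,\qquad
 1-x=e^{-\nu}\langle q_0e^{-\lambda b}\rangle\,.
\end{equation}
The second one implies $1-x\ge xe^{-\nu-2\lambda}$. The filled lattice alone
gives $p\ge\nu+\lambda$ in \eqref{pdef}. So $W\le e^\lambda/x$, and because
$W$ is monotonic,
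\begin{equation}\label{wbound}
 1\le W\le e^{\lambda}\,.
\end{equation}
The first identity and the convexity of the exponential imply
\begin{equation}\label{act}
 e^\nu(1-x)\le x\le e^\nu\left[1+(e^{2\lambda}-1)x\right].
\end{equation}
Together with $p\ge\ln(1+e^\nu)$ this yields
$1-e^{-p}\ge x/(1+e^{2\lambda}x)$. Finally, $1-Z=(1-x)(W-1)/x$, and we arrive
at
\begin{equation}\label{zbounds}
 0\le1-Z\le\min\left\{e^{2\lambda}x\,,\ (e^\lambda-1)\f{1-x}{x}\right\}.
\end{equation}
These bounds persist as $V\to\infty$. They show that $Z\to1$ both at $x=0$,
which is the ideal gas limit, and at $x=1$, which is the line \eqref{zeno}.

There are no other Zeno states in the triangle. Indeed, if $W(x_0)=1$ for
some $x_0>0$, then $p=-\ln(1-x)$ for all $x\le x_0$. Integrating $d\nu=dp/x$,
with the constant fixed by \eqref{act}, we get $p=\ln(1+e^\nu)$. This
contradicts Jensen's inequality
$p\ge\ln(1+e^\nu)+\lambda(1+e^{-\nu})^{-2}$.

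The map \eqref{map} says nothing about the states beyond the Zeno line. For
definiteness we continue the isotherms by
\begin{equation}\label{cont}
 Z=x=n/n_Z(T)\,,\qquad n_Z\le n\le n_b\,.
\end{equation}
This completes the proof of (I) and (II) for all $0<T<T_Z$.

For $d=2$ the critical compressibility factor follows from Onsager's free
energy \cite{onsager}. With Catalan's constant $G$,
\begin{equation}\label{zc}
 Z_c=2\left(1-e^{-p_c}\right)=2-(2+\sqrt2)\,e^{-2G/\pi}\approx0.094\,.
\end{equation}

\section{Thermal stability and the microscopic model}\label{sec_stab}
Monotonic isotherms are not enough for a fluid to exist: the heat capacity
must be nonnegative too. The free energy per particle corresponding to
\eqref{eos} is
\begin{equation}\label{free}
 f=T(\ln n-1)+g_0(T)+Ta\,,\qquad a=\int_0^x\f{Z-1}{x'}\,dx'\,.
\end{equation}
The function $g_0$ describes an isolated molecule and does not affect the
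pressure. Let $c_0=-T\,d^2g_0/dT^2$ be the heat capacity of the dilute gas.
Then $c_V=c_0-\beta^2a''$, where from now on primes on $a$, $y$ and $\lambda$
denote derivatives with respect to $\beta$ at fixed $n$. We bound $a''$ from
above, again at finite $V$, treating $a$ as a function of $y=\ln x$ and
$\lambda$. Subscripts denote partial derivatives.

Both $\UU$ and $2\NN-\UU$ are increasing functions of the $q_i$. By the FKG
inequality $0\le\mathrm{Cov}(\NN,\UU)\le2\,\mathrm{Var}\,\NN$, that is,
$-2\le\nu_\lambda\le0$ at fixed $x$. Hence
$p_\lambda=\langle\UU\rangle/V+x\nu_\lambda\ge-2x$. With \eqref{px} and
\eqref{wbound} we get, for $x<1$,
\begin{equation}\label{ay}
 -1\le a_y=Z-1\le0\,,\qquad a_{yy}=e^{-p}p_x-Z\le e^\lambda\,,\qquad
 a_{y\lambda}=e^{-p}p_\lambda/x\ge-2\,.
\end{equation}

For the derivatives in $\lambda$ we use the excess free energy per particle
of the LG, in units of $t$:
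\begin{equation}
 \xi=\int_0^x\f{p-x'}{x'^2}\,dx'=\f1x\max_\nu\,(x\nu-p)-\ln x+1\,.
\end{equation}
The function \eqref{pdef} is jointly convex in $(\nu,\lambda)$, so
$\xi_{\lambda\lambda}\le0$. Also $\xi_\lambda=-\langle\UU\rangle/(Vx)$ lies
in $[-1,0]$. Differentiating $a$ and integrating by parts along the isotherm,
we find
\begin{align}
 a_\lambda&=\int_0^xe^{-p}p_\lambda\,\f{dx'}{x'^2}
 =e^{-p}\xi_\lambda+\int_0^{p}\xi_\lambda\,e^{-p'}dp'\in[-1,0]\,,
 \label{al}\\
 a_{\lambda\lambda}&=\int_0^xe^{-p}\left(p_{\lambda\lambda}-p_\lambda^2\right)
 \f{dx'}{x'^2}
 \le e^{-p}\xi_{\lambda\lambda}+\int_0^{p}\xi_{\lambda\lambda}\,e^{-p'}dp'
 \le0\,.\label{all}
\end{align}
Thus the divergent heat capacity of the Ising model enters with the
stabilizing sign.

Put $\theta=zt=T/(T_Z-T)$. Along an isochore $\beta y'=-\theta$ and
$\beta^2y''=\theta(2+\theta)$. The chain rule reads
\[
 a''=a_{yy}\,y'^2+2a_{y\lambda}\,y'\lambda'+a_{\lambda\lambda}\,\lambda'^2
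 +a_y\,y''+a_\lambda\,\lambda''\,.
\]
For any increasing function $\lambda(\beta)$, Eqs.~\eqref{ay}, \eqref{al} and
\eqref{all} therefore give
\begin{equation}\label{app}
 \beta^2a''\le\theta^2e^\lambda+4\theta\beta\lambda'+\beta^2|\lambda''|\,.
\end{equation}
In the region \eqref{cont} we have $a=a|_{x=1}+x-1-\ln x$ and
$x\le1+\theta$, whence
$\beta^2a''\le\theta^2(3+2\theta)+\beta^2|\lambda''|$. The first derivatives
of $a$ are continuous at $x=1$. For the projective map
$\lambda=z\lambda_c(\beta T_Z-1)$, so that $\lambda''=0$ and
$\theta\beta\lambda'=z\lambda_c(1+\theta)$. We conclude that $\beta f$ is
concave in $\beta$ whenever
\begin{equation}\label{cstar}
 c_0(T)\ge c_*(T)=\theta^2e^{\lambda}+4(1+\theta)(z\lambda_c+\theta^2)\,.
\end{equation}
By \eqref{zbounds}, $a$ converges as $V\to\infty$, and concavity survives the
limit. So \eqref{cstar} ensures the stability of the fluid everywhere,
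including the critical point and the two-phase region. The same estimates
bound the excess energy:
\begin{equation}\label{eex}
 |a'|\le(1+\theta)\,\theta T+z\lambda_cT_Z\,.
\end{equation}

Let us now give a Hamiltonian for this fluid on a given interval
$[T_1,T_2]\subset(0,T_Z)$. We use many-body forces of the Kac type, in the
spirit of Refs.~\cite{lp,lmp}. The function $g(n,T)=g_0+Ta$ is continuous,
concave in $T$, and has a bounded slope in $T$. Adding a linear term to
$g_0$, we may assume that $0\le-\partial g/\partial T\le M\ln2$ for some
integer $M$.

Let every molecule carry $M$ two-state internal variables. If a fraction
$\eta$ of them is in the upper state, their entropy per molecule is
$s(\eta)=-M[\eta\ln\eta+(1-\eta)\ln(1-\eta)]$. Define
\begin{equation}\label{udef}
 u(n,\eta)=n\max_{T_1\le T\le T_2}\left[g(n,T)+Ts(\eta)\right],
 \qquad n\le n_b\,,
\end{equation}
and $u=+\infty$ for $n>n_b$. For $T\in[T_1,T_2]$ we have $u-Tns\ge ng$. By
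concavity, equality holds when $s(\eta)=-\partial g/\partial T$. Hence
$\min_\eta(u-Tns)=ng$. The configurational Hamiltonian is
\begin{equation}\label{hfluid}
 H_\ell=\int d\mathbf r\;\overline{u(n_Q,\eta_Q)}\,.
\end{equation}
Here $n_Q$ and $\eta_Q$ are measured in a cube $Q$ of side $\ell$ centered at
$\mathbf r$, and the bar is the average over the orientations of $Q$. This
Hamiltonian is stable, has a finite range, is invariant under translations
and rotations, and does not contain the temperature.

We claim that in the thermodynamic limit, followed by $\ell\to\infty$, its
grand canonical pressure is given by $\beta P=\Pi$, where
\begin{equation}\label{kac}
 \Pi=\max_{n,\eta}\left[\beta\mu n-n(\ln n-1)+ns(\eta)-\beta u(n,\eta)\right]
 =\beta\max_n\,n\left[\mu-f(n,T)\right].
\end{equation}
For the upper bound, note that $H_\ell$ is the average of
$\ell^d\sum_Qu(n_Q,\eta_Q)$ over the shifts and rotations of a cubic grid. By
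Jensen's inequality the partition function is at most the average of those of
the grids. Each of these is a product over cells. A cell holding $N$
molecules, with $j$ variables in the upper state, has weight at most
\[
 e^{\beta\mu N}\,\f{\ell^{dN}}{N!}\binom{MN}{j}\,e^{-\beta\ell^du}
 \le e^{\ell^d\Pi}\,,
\]
and there are $O(\ell^{2d})$ pairs $(N,j)$. Thus
$\beta P\le\Pi+O(\ell^{-d}\ln\ell)$.

For the lower bound, divide the container into cubes of side $\ell_0$. Keep
only the configurations with prescribed $N<n_b\ell_0^d$ and $j$ in each of
them. Away from the walls, $(n_Q,\eta_Q)$ then differs from
$(n,\eta)=(N/\ell_0^d,\,j/MN)$ by $O(\ell_0/\ell)$, and near the walls $u$ is
bounded. Therefore
\[
 \liminf_{\ell\to\infty}\beta P\ge\ell_0^{-d}
 \ln\left[e^{\beta\mu N}\f{\ell_0^{dN}}{N!}\binom{MN}{j}\right]
 -\beta u(n,\eta)\,.
\]
Letting $\ell_0\to\infty$ and optimizing over $(n,\eta)$ proves \eqref{kac}.
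Since $nf$ is convex in $n$, the limiting fluid has exactly the free energy
\eqref{free}. It obeys (I) and (II) on the whole interval $[T_1,T_2]$.

\section{The Zeno line and the binodal at low temperatures}\label{sec_low}
The bound \eqref{cstar} grows exponentially as $T\to0$. We now show that this
growth is unavoidable. As in the inequalities of Rushbrooke and Griffiths for
the critical point \cite{rg}, the only input is the convexity of the free
energy.

Consider any fluid whose pressure is continuous. For a density $n$ on the
liquid branch, let $\beta_l(n)$ and $\beta_1(n)<\beta_l(n)$ be the inverse
temperatures of the binodal and of the line $Z=1$. We assume that both are
continuous and nondecreasing in $n$; neither line has to be straight. Let
$e_l(n)$ and $e_1(n)$ be the energies per particle in these two states, and
let $Z_l$ be the value of $Z$ in the saturated liquid. Then, for $n_-<n_+$,
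\begin{equation}\label{ineq}
 \Delta E\equiv e_1(n_-)-e_l(n_+)\ \ge\
 \int_{n_-}^{n_+}\f{1-Z_l}{\beta_l-\beta_1}\,\f{dn}{n}\,.
\end{equation}

To prove this, put $F=\beta f$ and consider the mean energy on a segment of
an isochore,
\begin{equation}
 D(n;\beta_1,\beta_l)=\f{F(n,\beta_l)-F(n,\beta_1)}{\beta_l-\beta_1}\,.
\end{equation}
Since $F$ is concave in $\beta$, we have $e_l\le D\le e_1$, and $D$ is
nonincreasing in each of $\beta_1$ and $\beta_l$. Since
$n\,\partial F/\partial n=Z$, at fixed $\beta_1$ and $\beta_l$ we have
\[
 n\,\f{\partial D}{\partial n}
 =-\f{Z(n,\beta_1)-Z(n,\beta_l)}{\beta_l-\beta_1}\,.
\]
Go from $n_-$ to $n_+$ in small steps. In each step first raise the density,
and then raise $\beta_1$ and $\beta_l$ to their new values. The second
operation cannot increase $D$. As the steps shrink, the decrements due to the
first operation add up to the integral in \eqref{ineq}, which completes the
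proof. For the vdW equation $P=nT/(1-b_0n)-a_0n^2$, with the configurational
energy $-a_0n$, both sides of \eqref{ineq} equal $a_0(n_+-n_-)$. So the
inequality is sharp.

Suppose now that the fluid obeys (I) and (II). The isochore which meets the
liquid branch at temperature $T$ meets the Zeno line at $T+(T_Z-T)x_g$.
Therefore
\[
 \f1{\beta_l-\beta_1}\ge\f{T^2}{(T_Z-T)\,x_g}\,,\qquad
 -d\ln n_l\ge\f{dT}{T_Z-T}\,,\qquad Z_l\le\f{x_g}{x_l}\,.
\]
The second relation holds because $x_l$ does not increase with $T$. The third
holds because the vapor has the same pressure and has $Z<1$. Taking
$n_+=n_l(T_1)$ and $n_-=n_l(T_2)$ with $T_1<T_2<T_c$, we obtain
\begin{equation}\label{cost}
 \Delta E\ge\int_{T_1}^{T_2}\theta^2\left(\f1{x_g}-\f1{x_l}\right)dT\,.
\end{equation}
The leading term of the low-temperature expansion of the LG is
$x_g\simeq e^{-\lambda}$. So for fixed $T_2$ and $T_1\to0$,
\begin{equation}\label{asym}
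 \Delta E\ge\left(1+o(1)\right)\f{T_1^4}{z\lambda_cT_Z^3}\,
 \exp\left[z\lambda_c\left(\f{T_Z}{T_1}-1\right)\right].
\end{equation}
The right-hand side is unbounded. Hence \emph{no fluid whose energy per
particle is bounded below obeys} (I) \emph{and} (II) \emph{down to} $T=0$.

On the other hand, take the fluid \eqref{eos} with $c_0=c_*$. By \eqref{eex}
it has $\Delta E=\int_{T_1}^{T_2}c_*\,dT+O(1)$, and the leading term of $c_*$
is $\theta^2e^\lambda$. So this fluid attains \eqref{asym}, including the
numerical factor. Among all fluids which obey (I) and (II) above $T_1$, it
requires asymptotically the least energy.

The same argument determines how close the tangency assumed in
Ref.~\cite{avm} can be. The derivation of \eqref{cost} used only (II), the
relation $n_l+n_g=n_Z$, and the monotonicity of $x_g=1-n_l/n_Z$. A finite
energy therefore requires
\begin{equation}\label{crit}
 \int_0\f{T^2\,dT}{1-n_l/n_Z}<\infty\,,
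\end{equation}
so a gap $n_Z-n_l\sim T^\gamma$ is possible only for $\gamma<3$.

Conversely, keep \eqref{eos} and the projective $\lambda(T)$ above $T_1$, and
continue $\lambda$ smoothly and monotonically to $\gamma\ln\beta+\mathrm{const}$
at low temperatures. Both linear laws still hold exactly, and
$x_g\sim T^\gamma$. By \eqref{app}, a heat capacity $c_0=O(1+T^{2-\gamma})$
is enough for stability, and it is integrable for $\gamma<3$. Thus every
order of contact $1<\gamma<3$ occurs for a stable free energy with finite
energy at $T=0$.

\section{The range of the isomorphism for the Lennard-Jones fluid}
\label{sec_lj}
For structureless particles with the potential
\begin{equation}\label{mie}
 \Phi(r)=C\left[(\sigma/r)^m-(\sigma/r)^l\right],\qquad m>l>d\,,\quad C>0\,,
\end{equation}
scaling symmetry gives more. Let $B$ be the stability constant, so that the
potential energy of $N$ particles obeys $U\ge-BN$. Put $k_1=m/d$, $k_2=l/d$
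and $k=k_1+k_2$.

In coordinates scaled by the size of the container, $U=R-A$ with
$R\propto n^{k_1}$ and $A\propto n^{k_2}$. Let $\psi$ be the excess free
energy per particle, and let a dot denote $\partial/\partial\ln n$. Then
$\dot\psi=\langle k_1R-k_2A\rangle/N=T(Z-1)$. Differentiating once more and
dropping the fluctuation term, which is nonpositive, we get
\begin{equation}\label{mod}
 \ddot\psi\le\f1N\langle k_1^2R-k_2^2A\rangle
 =k\dot\psi-k_1k_2\f{\langle U\rangle}{N}\le k\dot\psi+k_1k_2B\,.
\end{equation}
The first step is the familiar bound of the isothermal bulk modulus by the
high-frequency one \cite{zm}.

With $\kappa=k_1k_2B/k$, Eq.~\eqref{mod} says that $\psi+\kappa\ln n$ is a
concave function of $n^k$. This property survives the thermodynamic limit.
So $n^{-k}[\kappa+T(Z-1)]$ is nonincreasing along every isotherm. Compare its
values at $n_l$ and at any density $n_1>n_l$ where $Z=1$:
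\[
 \kappa-T(1-Z_l)\ge\kappa\,(n_l/n_1)^k\ge\kappa\left[1-k(1-n_l/n_1)\right].
\]
We obtain
\begin{equation}\label{gap}
 1-\f{n_l}{n_1}\ \ge\ \f{d^2}{ml}\,\f{T}{B}\,(1-Z_l)\,.
\end{equation}
Once the saturation pressure is small, the gap is at least linear in $T$.
Thus for the potentials \eqref{mie} the Zeno line is not tangent to the
binodal at $T=0$. The derivation of \eqref{mod} is unchanged if the
configurations are restricted by a scale-invariant condition. The conclusion
therefore also covers a supercooled liquid defined by such a restriction.

Under (I) and (II), Eq.~\eqref{gap} becomes
\begin{equation}\label{test}
 \f1{x_g}-\f1{x_l}\le\f{ml}{d^2}\,\f BT\,.
\end{equation}
Let us test it for the three-dimensional 6--12 fluid with unit well depth.
Here $ml/d^2=8$, and Yuhjtman has proved that $B\le14.316$ \cite{yuh}.
Ref.~\cite{kul2} gives $z=1/2$ and $T_Z=4$. For the simple cubic LG we have
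$\lambda_c\approx2.660$ \cite{tb} and the low-temperature series \cite{seg}
\begin{equation}\label{series}
 x_g=w^3+6w^5-7w^6+45w^7-96w^8+\dots\,,\qquad w=e^{-\lambda/3}\,.
\end{equation}
The result of the substitution is in Table~\ref{tab}. The necessary condition
\eqref{test} fails at all three temperatures, which lie above the triple
point $T\approx0.69$ \cite{triple}. So with these parameters the combination
of (I) and (II) already breaks down within the range of the stable liquid.

\begin{table}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$T$ & 0.70 & 0.75 & 0.80\\
\hline
$\lambda$ & 6.27 & 5.76 & 5.32\\
\hline
$1/x_g-1/x_l$ & $4.8\times10^2$ & $2.8\times10^2$ & $1.7\times10^2$\\
\hline
upper bound on $8B/T$ & 164 & 153 & 144\\
\hline
\end{tabular}
\caption{The two sides of \eqref{test} for the three-dimensional LJ fluid.
The last row is rigorous. The row above it is an estimate from the truncated
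series \eqref{series}.}\label{tab}
\end{table}

\section{Conclusions}
The global isomorphism can hold exactly in its original form, with the true
Zeno line as the image of the filled lattice. Equation \eqref{eos} combines
the Ising binodal, both linear laws and the ideal gas limit, and it describes
a stable fluid above any positive temperature. The obstruction lies at
$T\to0$. It is given for all fluids by \eqref{ineq}, and the resulting bound
\eqref{asym} cannot be improved. For the LJ potentials, \eqref{gap} proves
that the Zeno line differs from the tangent to the binodal. This distinction
was introduced on phenomenological grounds in Refs.~\cite{bk,katts}.

Several restrictions should be kept in mind. The Hamiltonian \eqref{hfluid}
has many-body forces and internal variables, and it is solved only in the vdW
limit. It is constructed from the free energy, so its Ising singularities are
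inherited from the LG and are not produced by its own fluctuations. It proves
that the isomorphism is consistent with statistical mechanics, but it does
not explain why real fluids obey it approximately. Equation \eqref{eos} is
not a fit to the LJ fluid; for example, \eqref{zc} is below the estimate
$0.146$ of Ref.~\cite{sk}. Finally, every $z>0$ is realized, so (I) and (II)
alone do not fix the locus of the critical point. Its derivation from a given
pair potential remains open.

\end{document}
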